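\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amssymb,amsmath,enumerate}
\usepackage[british]{babel}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\eps}{\epsilon}
\newcommand{\sm}{\setminus}
\renewcommand{\subset}{\subseteq}

\title{Partitioning an $r$-edge-coloured $K_n$ into few connected monochromatic $k$-regular graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent
We prove that for $k\geq\max\{3,\log r\}$, the number of connected monochromatic $k$-regular graphs and single vertices needed to partition an $r$-edge-coloured complete graph is $\Theta(kr\log r)$ in the worst case. The previous upper bounds were exponential in $k$. If $k\geq Cr\log r$ and the order $n$ of the graph is large, the worst case is exactly $(r-1)(k-1)+1$ for even $kn$, and one more for odd $kn$.
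\end{abstract}

\section{Introduction}

Erd\H os, Gy\'arf\'as and Pyber~\cite{EGP91} proved that the vertices of an $r$-edge-coloured complete graph can be partitioned into a number of monochromatic cycles that depends only on $r$. S\'ark\"ozy and Selkow~\cite{SS00} initiated the study of the same problem for regular graphs of higher degree. Given $k$, let us call a connected $k$-regular graph a \emph{piece}. Write $p_k(r,G)$ for the least $p$ such that in every $r$-edge-colouring of $G$, the set $V(G)$ has a partition into at most $p$ monochromatic pieces and single vertices. The problem is to estimate
\[
p_k(r):=\sup_n p_k(r,K_n)\qquad\text{and}\qquad b_k(r):=\sup_n p_k(r,K_{n,n}).
\]

Most of the literature concerns cycles; see~\cite{Gya16} for a survey. The original bound of~\cite{EGP91} is $O(r^2\log r)$, and Gy\'arf\'as, Ruszink\'o, S\'ark\"ozy and Szemer\'edi~\cite{GRSS06} lowered it to $100r\log r$ for large $n$. Haxell~\cite{Hax97} gave the first bound for $K_{n,n}$. Pokrovskiy~\cite{Pok14} found colourings of $K_n$ for which $r$ cycles are not enough, and Li and Wang~\cite{LW26} recently showed that $(1-o(1))r\ln\ln r$ cycles may be needed.

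\smallskip

For $k\geq 3$ the known bounds are much further apart. S\'ark\"ozy and Selkow~\cite{SS00} proved that $p_k(r)$ and $b_k(r)$ are at most $r^{O(r\log r+k)}$. From below, we have $p_k(r)\geq (r-1)(k-1)+1$ by a construction of S\'ark\"ozy, Selkow and Song~\cite{SSS13}, and the bound of Li and Wang holds for $p_k(r)$ as well~\cite{LW26}. Our first result gives the order of magnitude of both functions for $k\geq\log r$, and determines $p_k(r)$ up to a polylogarithmic factor in the remaining range.

\begin{theorem}\label{thm:all}
Let $r\geq 2$ and $k\geq 3$.
\begin{enumerate}[\rm (a)]
\item If $k\geq\log r$, then $p_k(r)$ and $b_k(r)$ are both $\Theta(kr\log r)$.
\item If $k<\log r$, then $p_k(r)$ and $b_k(r)$ are both $O(r\log^3 r)$.
\end{enumerate}
\end{theorem}

Here and throughout, $\log$ has base $2$ and all implicit constants are absolute.

Large complete graphs need fewer parts. S\'ark\"ozy, Selkow and Song~\cite{SSS13} showed that
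\[
(r-1)(k-1)+1\leq p_k(r,K_n)\leq 2rk+100r\log r\qquad\text{for } n\geq n_0(k,r).
\]
Our second result removes the factor $2$ from the upper bound, and gives the exact value when $k$ is not too small.

\begin{theorem}\label{thm:large}
There is a constant $C$ such that the following holds for all $r\geq 2$, $k\geq 3$ and $n\geq n_0(k,r)$.
\begin{enumerate}[\rm (a)]
\item We have $p_k(r,K_n)\leq (r-1)(k-1)+Cr\log r$.
\item If $k\geq Cr\log r$, then $p_k(r,K_n)$ equals $(r-1)(k-1)+1$ when $kn$ is even, and $(r-1)(k-1)+2$ when $kn$ is odd.
\end{enumerate}
\end{theorem}

It matters in these results that the pieces may be chosen freely. If one bipartite graph of maximum degree at most $k$ is prescribed for each order, then the number of parts is exponential in $k$ in the worst case, by results of Grinshpun and S\'ark\"ozy~\cite{GS16} and of Gir\~ao and Janzer~\cite{GJ21}.

\smallskip

Let us outline the proofs, and with them the rest of the paper. The upper bounds in both theorems come from the following lemma, which holds for every $n$.

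\begin{lemma}\label{lem:key}
Let $r\geq 2$ and $k\geq 3$. Every $r$-edge-coloured $K_{n,n}$ contains $O(r\log(kr))$ disjoint monochromatic pieces that cover all but $(kr)^{O(1)}$ vertices.
\end{lemma}

Its proof follows the absorption scheme of~\cite{EGP91,Hax97}, arranged as in the work of Lang, Schaudt and Stein~\cite{LSS17} on cycles in $K_{n,n}$. One sets aside a monochromatic structure that can spare some of its vertices, covers most of the other vertices, and then uses the spare vertices to cover the leftover. We have to carry out these three steps for pieces, with losses that are only polynomial in $k$ and $r$. This excludes both the Regularity Lemma and, for small $n$, the use of copies of $K_{k,k}$.

In Section~\ref{sec:large} we build large pieces by merging small ones along $4$-cycles. The main lemma there takes the place of \L uczak's method of connected matchings~\cite{Luc99}: it yields one piece that meets nearly all edges of an approximate component of a dense graph. In Section~\ref{sec:one-sided} we cover the small side of an unbalanced complete bipartite graph, as was done for cycles in~\cite{GRSS06b}. The absorbing structure and the proof of Lemma~\ref{lem:key} are given in Section~\ref{sec:almost}. In Section~\ref{sec:all} we deal with the last $(kr)^{O(1)}$ vertices and prove the lower bounds.

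\section{Finding large pieces}\label{sec:large}

\subsection{Preliminaries}

From now on $r\geq 2$ and $k\geq 3$, and $c_1,C_0,C_1,\ldots$ denote absolute positive constants. The \emph{density} of a bipartite graph $G$ with sides $X$ and $Y$ is $e(G)/(|X||Y|)$. A piece in $G$ has equally many vertices in $X$ and in $Y$, and we call this number its \emph{width}. We shall use two standard facts.
\begin{enumerate}[\rm (F1)]
\item If $|X|,|Y|\geq m$, then some $m$-subsets of $X$ and $Y$ induce a graph whose density is at least that of $G$.
\item If $|X|=|Y|=N$ and $G$ has density at least $\rho$, then $G$ has a spanning subgraph of density at least $\rho/2$ whose non-isolated vertices have degree at least $\rho N/4$.
\end{enumerate}
The first follows by averaging, and the second by repeatedly deleting all edges at a vertex of too small degree. We also need two recent theorems.

\begin{theorem}[Chakraborti, Janzer, Methuku and Montgomery~\cite{CJMM24}]\label{thm:CJMM}
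There is a constant $C_0$ such that for all positive integers $D\leq N/2$, every $N$-vertex graph of average degree at least $C_0D\log(N/D)$ has a $D$-regular subgraph.
\end{theorem}

\begin{theorem}[Christoph et al.~\cite{CDG25}]\label{thm:CDG}
Let $D\geq 2$. The vertices of an $N$-vertex digraph with all in- and out-degrees equal to $D$ can be partitioned into $O(N(\log D)/D)$ directed cycles, where cycles of length two are allowed.
\end{theorem}

Combining these with Bor\r{u}vka's way of joining components, we get a connected version of Theorem~\ref{thm:CJMM}.

\begin{lemma}\label{lem:sparse}
There is a constant $c_1$ with the following property. Let $0<\rho\leq 1/2$, let $G$ be a bipartite graph of density at least $\rho$ with both sides of size $m$, and set $d:=\rho m/\log(1/\rho)$. If $c_1d\geq k$, then $G$ contains a piece of width
\[
\Omega\left(\frac{d}{1+(3/4)^k\log m}\right).
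\]
\end{lemma}

\begin{proof}
Set $D:=\lfloor c_1d\rfloor\geq k$. As $2m/D\leq 4/(c_1\rho^2)$, we have
\[
C_0D\log(2m/D)\leq C_0c_1\bigl(2+\log(4/c_1)\bigr)\rho m\leq\rho m
\]
if $c_1$ is small. So by Theorem~\ref{thm:CJMM}, $G$ has a $D$-regular subgraph $H$. Take a perfect matching $x_1y_1,\ldots,x_Ny_N$ of $H$, and consider the digraph on $[N]$ with an arc from $i$ to $j\neq i$ whenever $y_ix_j\in E(H)$. Its in- and out-degrees equal $D-1$. Hence Theorem~\ref{thm:CDG} gives a $2$-factor $F_2$ of $H$ with $O(N(\log D)/D)$ components.

Suppose we have a $j$-factor $F_j$ of $H$, where $2\leq j<k$. Call a component \emph{small} if it has at most $D/2$ vertices on each side, and let $s$ be the number of small components of $F_j$. Decompose $H-E(F_j)$ into $D-j$ perfect matchings. Each vertex of a small component has at least $D/2$ neighbours outside that component, so at least half of the matchings have an edge leaving it. Therefore one of the matchings has edges leaving at least $s/2$ small components. Adding it to $F_j$, we obtain a $(j+1)$-factor $F_{j+1}$ with at most $3s/4$ small components.

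At most $2N/D$ components of $F_k$ are not small. Thus $F_k$ has $O\bigl((N/D)(1+(3/4)^k\log D)\bigr)$ components, and we take the largest.
\end{proof}

The next statement follows from (F1) and Lemma~\ref{lem:sparse}, applied with $\rho/2$.

\begin{corollary}\label{cor:sparse}
There is a constant $C_1$ such that for $0<\rho\leq 1$ and every integer $m\geq(k/\rho)^{C_1}$, every bipartite graph of density at least $\rho$ with both sides of size at least $m$ contains a piece of width between $m^{0.9}$ and $m$.
\end{corollary}

\subsection{Merging pieces}

Let $G$ be a bipartite graph with sides $X$ and $Y$. For $R\subset E(G)$ set $\mu(R):=|R|/(|X||Y|)$, and let $d_R(v)$ be the number of edges of $R$ at $v$, divided by the size of the side not containing $v$. For a vertex set $W$, we write $R-W$ for the set of edges of $R$ that avoid $W$.

\begin{lemma}\label{lem:merge}
There is a constant $C_2$ with the following property. Suppose that $G$ has density at least $\rho$, that $0<\delta\leq\rho^2$, and that $|Y|\geq|X|\geq(k/\delta)^{C_2}$. Then there are a piece $F\subset G$ and a partition $E(G)=R\cup R'$ such that
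\begin{enumerate}[\rm (a)]
\item $\mu(R)\geq\rho^4/4$,
\item $\sum_{v\in Z}d_R(v)d_{R'}(v)\leq\delta|Z|$ for $Z=X$ and for $Z=Y$, and
\item $\mu(R-V(F))\leq\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Set $N:=|X|$. For $x,x'\in X$ and $y,y'\in Y$, call the edges $xy$ and $x'y'$ of $G$ \emph{linked} if $xy'$ and $x'y$ are edges of $G$ as well. (We allow $x=x'$ and $y=y'$.) If two linked edges $xy$ and $x'y'$ lie in two vertex-disjoint pieces, we can replace them with $xy'$ and $x'y$. Since a $k$-regular bipartite graph has no bridge, the result is a single piece. We say that we \emph{merge} the two pieces.

For $P,Q\subset E(G)$, let $\sigma(P,Q)$ be the number of linked pairs in $P\times Q$, divided by $|X|^2|Y|^2$. If $xy,x'y\in P$ and $xy',x'y'\in Q$, then $(xy,x'y')$ is such a pair. So for uniformly random $x\in X$ and $y,y'\in Y$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:CS}
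\sigma(P,Q)\geq\mathbb E_{y,y'}\Bigl[\mathbb P_x(xy\in P,\ xy'\in Q)^2\Bigr]\geq\Bigl(\mathbb E_x\,d_P(x)d_Q(x)\Bigr)^2.
\end{equation}
The same holds with $X$ and $Y$ interchanged.

\begin{claim}\label{cla:step}
Let $\sigma(P,Q)\geq\gamma\geq\delta^2$, and let $W$ be a set of at most $\delta^2N/4$ vertices. Then there are a piece $J$ of width at most $\sqrt N$ with edges in $P-W$, and a set $Q'\subset Q$ with $\mu(Q')\geq\gamma/4$, such that every edge of $Q'$ is linked to at least $N^{0.4}$ edges of $J$.
\end{claim}

\begin{proof}
Let $P'$ consist of the edges of $P$ that are linked to at least $\gamma|X||Y|/2$ edges of $Q$. Then $\mu(P')\geq\gamma/2$, and so $\mu(P'-W)\geq\gamma/4$. Corollary~\ref{cor:sparse} with $m=\lfloor\sqrt N\rfloor$ gives a piece $J$ in $P'-W$ of width between $m^{0.9}$ and $m$. Let $Q'$ consist of the edges of $Q$ that are linked to at least $\gamma e(J)/4$ edges of $J$. Counting linked pairs in $E(J)\times Q$ shows that $\mu(Q')\geq\gamma/4$. Finally, $\gamma e(J)/4\geq N^{0.4}$ if $C_2$ is large.
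\end{proof}

Let $E:=E(G)$. By~\eqref{eq:CS}, we have $\sigma(E,E)\geq\rho^4$. Apply Claim~\ref{cla:step} with $P=Q=E$, $\gamma=\rho^4$ and $W=\emptyset$, and start with $F:=J$ and $R:=Q'$. We enlarge $F$ and $R$ in two phases.

In the first phase, as long as $\sigma(R,E\sm R)\geq\delta^2$, we apply Claim~\ref{cla:step} with $P=R$, $Q=E\sm R$, $\gamma=\delta^2$ and $W=V(F)$. We merge $J$ with $F$ and add $Q'$ to $R$. Each application of the claim raises $\mu(R)$ by at least $\delta^2/4$, so there are at most $4/\delta^2$ of them. In particular $|V(F)|\leq 8\sqrt N/\delta^2\leq\delta^2N/4$ throughout this phase, as the claim requires.

In the second phase $R$ stays fixed. As long as $\mu(R-V(F))>\delta$, Corollary~\ref{cor:sparse} gives a piece of width at least $N^{0.9}$ in $R-V(F)$, which we merge with $F$. This happens at most $N^{0.1}$ times.

It remains to check that the merges are possible. Each merge deletes two edges, so fewer than $8/\delta^2+2N^{0.1}<N^{0.4}$ edges are ever deleted. Hence at all times, every edge of $R$ is linked to some edge of $F$. As each new piece has its edges in $R$, it can indeed be merged with $F$. Set $R':=E\sm R$. Then (a) and (c) hold by construction, and (b) follows from~\eqref{eq:CS} because $\sigma(R,R')<\delta^2$.
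\end{proof}

As a first application, we remove the logarithmic losses from Lemma~\ref{lem:sparse} in dense graphs.

\begin{lemma}\label{lem:dense}
There is a constant $C_3$ such that for $0<\rho\leq 1/2$ and $N\geq(k/\rho)^{C_3}$, every bipartite graph of density at least $\rho$ with both sides of size $N$ contains a piece of width at least $\rho N/32$.
\end{lemma}

\begin{proof}
Set $\beta:=\rho/4\leq 1/8$ and $\delta:=\beta^6$. Apply Lemma~\ref{lem:merge} to the subgraph given by (F2). We obtain $F$, $R$ and $R'$, with $\mu(R)\geq 4\beta^4$. Let $X'\subset X$ and $Y'\subset Y$ be the sets of vertices $v$ with $d_R(v)\geq\beta/2$. Every other non-isolated vertex $v$ has $d_{R'}(v)\geq\beta/2$. So by Lemma~\ref{lem:merge}(b), both $\mu(R-X')$ and $\mu(R-Y')$ are at most $2\beta^5$.

If $|X'|<\beta N/4$, then at least half of the edges of $R$ at each vertex of $Y'$ avoid $X'$. This gives $\mu(R)\leq\mu(R-Y')+2\mu(R-X')\leq 6\beta^5<4\beta^4$, which is false. So $|X'|\geq\beta N/4$. If $F$ had width less than $\beta N/8$, we would now get $\mu(R-V(F))\geq(\beta/8)(3\beta/8)>\delta$, contrary to Lemma~\ref{lem:merge}(c).
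\end{proof}

\section{Covering one side of an unbalanced graph}\label{sec:one-sided}

In this section $[S,A]$ is an $r$-edge-coloured complete bipartite graph with sides $S$ and $A$, and all pieces are subgraphs of it. Our aim is the following lemma.

\begin{lemma}\label{lem:one-sided}
There is a constant $C_4$ such that if $|A|\geq 2(kr)^{C_4}|S|$, then $O(r\log(kr))$ disjoint monochromatic pieces cover all but at most $(kr)^{C_4}$ vertices of $S$.
\end{lemma}

We derive it from two lemmas that use only $r$ pieces each. The first leaves a small fraction of $S$ uncovered. The second leaves a bounded number of vertices, but its constants are exponential. Iterating the first lemma allows us to afford these constants.

\subsection{Leaving a small fraction}

\begin{lemma}\label{lem:fraction}
There is a constant $C_4$ such that the following holds for $0<\eps\leq 1/(kr)$. If $|S|\geq\eps^{-C_4}$ and $|A|\geq\eps^{-C_4}|S|$, then at most $r$ disjoint monochromatic pieces cover all but at most $\eps|S|$ vertices of $S$.
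\end{lemma}

\begin{proof}
Set $\eta:=\eps^{10}$ and $\tau:=\sqrt{r\eta}$. We start with dependent random choice (see~\cite{FS11}). A vertex $a\in A$ splits $S$ into classes $S_1,\ldots,S_r$, according to the colours of the edges at $a$. Call a pair in $S_i\times S_i$ \emph{good} if it has at least $\eta|A|$ common neighbours in colour $i$, and \emph{bad} otherwise. For random $a$, a given pair in $S\times S$ is bad with probability at most $r\eta$. So we can fix $a$ with at most $\tau^2|S|^2$ bad pairs.

Discard the at most $\tau|S|$ vertices with more than $\tau|S|$ bad partners. Then discard each class that has fewer than $8\tau|S|$ vertices left. In total we lose at most $(8r+1)\tau|S|\leq\eps|S|/2$ vertices. We treat the other classes one by one. Let $T$ be what is left of $S_i$. It suffices to find a piece of colour $i$ between $T$ and $A$ that avoids the earlier pieces and misses at most $\eps|T|/2$ vertices of $T$.

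Each vertex of $T$ has at most $|T|/8$ bad partners. Let $G$ have sides $T$ and $A$, and let it consist of the edges of colour $i$ that avoid the earlier pieces. These pieces use at most $|S|\leq\eta|A|/8$ vertices of $A$. So good pairs have at least $3\eta|A|/4$ common neighbours in $G$, and in particular every vertex of $T$ has at least this degree. If $C_4$ is large, we may apply Lemma~\ref{lem:merge} with $\rho=3\eta/4$ and $\delta=\eta^8$, obtaining $F$, $R$ and $R'$. Set
\[
T_1:=\{t\in T:d_R(t)\geq\eta/4\},\quad T_2:=T\sm T_1,\quad T_0:=\{t\in T_1:d_{R'}(t)\geq\eta/4\}.
\]
By Lemma~\ref{lem:merge}(b) for the side $T$, we have $|T_0|\leq 16\eta^6|T|$. For each good pair $(t,t')\in(T_1\sm T_0)\times T_2$ there are at least $\eta|A|/4$ vertices $v\in A$ with $tv\in R$ and $t'v\in R'$. So by Lemma~\ref{lem:merge}(b) for the side $A$, there are at most $4\eta^7|T|^2$ such pairs. Thus $T_1\times T_2$ contains at most $20\eta^6|T|^2$ good pairs.

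Each vertex in the smaller of $T_1$ and $T_2$ has at least $3|T|/8$ good partners in the larger one. Hence the smaller set has at most $54\eta^6|T|$ vertices. Suppose it is $T_1$. As $d_{R'}(t)\geq\eta/2$ for $t\in T_2$, Lemma~\ref{lem:merge}(b) then yields $\mu(R)\leq 54\eta^6+2\eta^7$, which contradicts Lemma~\ref{lem:merge}(a). So $|T_2|\leq 54\eta^6|T|$.

Finally, each vertex of $T_1\sm V(F)$ lies in at least $\eta|A|/8$ edges of $R-V(F)$. By Lemma~\ref{lem:merge}(c), there are at most $8\eta^7|T|$ such vertices. So $F$ misses at most $62\eta^6|T|\leq\eps|T|/2$ vertices of $T$.
\end{proof}

\subsection{Leaving a bounded set}

In this subsection we fix $\eps:=4^{-kr}$ and $K:=\eps^{-12k^2}$.

\begin{lemma}\label{lem:bounded}
If $|A|\geq K|S|$, then at most $r$ disjoint monochromatic pieces cover all but at most $K^2$ vertices of $S$.
\end{lemma}

The proof needs a Helly-type theorem and a well-known consequence of convexity. A \emph{transversal} of a family of sets is a set meeting all its members.

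\begin{theorem}[Bollob\'as~\cite{Bol65}]\label{thm:Bol}
Let $\mathcal F$ be a finite family of sets of size at most $r$. If every subfamily with at most $\binom{2r}{r}$ members has a transversal of size at most $r$, then so does $\mathcal F$.
\end{theorem}

\begin{lemma}\label{lem:convex}
Let $0<\gamma\leq 1/(2q)$. Among any $m\geq\gamma^{-2}$ events of probability at least $\gamma$, there are $q$ whose intersection has probability at least $\gamma^{2q}$.
\end{lemma}

\begin{proof}
We have $\gamma m\geq 2q$. By convexity, the average probability of an intersection of $q$ of the events is at least $\binom{\gamma m}{q}/\binom mq\geq(\gamma/2)^q\geq\gamma^{2q}$.
\end{proof}

We first consider a single colour. Hypergraphs may have repeated edges. Note that the incidence graph of a connected $k$-uniform $k$-regular hypergraph is a piece.

\begin{lemma}\label{lem:hyper}
Let $G$ be a bipartite graph with sides $T$ and $A$, in which every vertex of $T$ has degree at least $\eps|A|$. Let $H$ be the graph on $T$ whose edges are the pairs with at least $\eps^4|A|$ common neighbours. Then there are a $k$-uniform $k$-regular hypergraph $\mathcal H$ on a subset of $T$ and a set $U\subset T$ with $|U|<K$ such that
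\begin{enumerate}[\rm (a)]
\item the vertices of each edge of $\mathcal H$ have at least $|A|/K$ common neighbours in $G$, and
\item the vertices of each component of $H-U$ lie in one component of $\mathcal H$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $B\subset T$ let $N(B)$ be its common neighbourhood in $G$, and call $B$ \emph{rich} if $|N(B)|\geq|A|/K$. By Lemma~\ref{lem:convex}, we can split all but fewer than $\eps^{-2}$ vertices of $T$ into $k$-sets $B$ with $|N(B)|\geq\eps^{2k}|A|$. We call these sets \emph{blocks}. Join two blocks if their union is rich. Again by Lemma~\ref{lem:convex}, this graph has independence number less than $h:=\eps^{-4k}$. Partition it into as few paths as possible. Picking one end of each path gives an independent set, so there are fewer than $h$ paths.

Let $\mathcal H$ initially consist of $k$ copies of each block. For each of the paths $B_1\ldots B_\ell$, choose distinct $u_j,v_j\in B_j$ for all $j$. For each $j<\ell$, replace one copy of $B_j$ and one copy of $B_{j+1}$ with
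\[
B_j-v_j+u_{j+1}\qquad\text{and}\qquad B_{j+1}-u_{j+1}+v_j.
\]
The degrees do not change, and all edges are rich. At least $k-2\geq 1$ copies of each block remain, and we declare one of them \emph{spare}. The components of $\mathcal H$ are now the unions $B_1\cup\dots\cup B_\ell$, and they are connected even without the spare edges. Indeed, $B_1$ and $B_\ell$ each keep a copy that is not spare, while for $1<j<\ell$ the sets $B_j-u_j$ and $B_j-v_j$ intersect and cover $B_j$.

Call a block \emph{fresh} if its spare copy is still present, and set $m:=\eps^{-12k}$. Suppose that $H$ has edges $t_1t_1',\ldots,t_mt_m'$ such that all $t_j$ lie in one component of $\mathcal H$, all $t'_j$ lie in another, and the $2m$ blocks $B_j\ni t_j$ and $B_j'\ni t_j'$ are distinct and fresh. The sets $N(B_j)\times N(\{t_j,t_j'\})\times N(B_j')$ have size at least $\eps^{6k}|A|^3$. By Lemma~\ref{lem:convex}, some $k$ of them, say the first $k$, have at least $|A|^3/K$ common elements. So the three sets
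\[
B_1\cup\dots\cup B_k,\qquad\{t_1,t_1',\ldots,t_k,t_k'\},\qquad B_1'\cup\dots\cup B_k'
\]
are rich. Delete the spare copies of these $2k$ blocks. In their place add $\{t_1,\ldots,t_{k-1},t_k'\}$ and $\{t_1',\ldots,t_{k-1}',t_k\}$, together with partitions of $\bigcup_{j\leq k}(B_j-t_j)$ and of $\bigcup_{j\leq k}(B_j'-t_j')$ into $k$-sets. Again the degrees do not change and all edges are rich. The two components have become one, which is connected without the spare edges.

Repeat this while possible, which is fewer than $h$ times. Then for each two components, take a maximal set of edges of $H$ between them whose ends lie in distinct fresh blocks. Each of these sets has fewer than $m$ edges. Let $U$ consist of the blocks meeting these edges, the blocks that are not fresh, and the vertices in no block. Then (b) holds by maximality, and $|U|\leq kh^2m+2k^2h+\eps^{-2}<K$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:bounded}]
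For each colour $i$, let $H_i$ be the following graph. Its vertices are the vertices of $S$ with at least $\eps|A|$ neighbours in colour $i$, and its edges are the pairs with at least $\eps^4|A|$ common neighbours in colour $i$. By Lemma~\ref{lem:convex}, its independence number is less than $\eps^{-2}$.

A \emph{backbone} of a graph is a vertex set that meets each component in a connected dominating set. A graph of independence number $\alpha$ has a backbone of size at most $2\alpha$~\cite{DM82}. (In each component, start from one vertex and repeatedly add a vertex at distance two from the current set, along with a vertex linking it to the set.) For each $(i,j)\in[r]\times[K]$ in turn, let $H_i^j$ be obtained from $H_i$ by deleting all sets chosen so far, and choose a backbone $Z_i^j$ of $H_i^j$ of size at most $2\eps^{-2}$. Let $S'$ consist of the vertices of $S$ in none of these backbones, and let $H_i'$ be the subgraph of $H_i$ induced by its vertices in $S'$.

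We claim that $S'$ is covered by at most $r$ of the components of $H_1',\ldots,H_r'$. Each vertex lies in at most $r$ such components. So by Theorem~\ref{thm:Bol}, it is enough to cover any given set $Q\subset S'$ with $|Q|\leq 4^r$. Exclude each $a\in A$ which, for some $i$, is joined in colour $i$ to a vertex of $Q\sm V(H_i)$ or to two vertices of $Q\cap V(H_i)$ that are non-adjacent in $H_i$. This excludes at most $r(4^r+16^r)\eps|A|<|A|$ vertices. For any other $a$, its neighbours of colour $i$ in $Q$ form a clique of $H_i'$, for each $i$. This proves the claim.

Assign each vertex of $S'$ to one of the chosen components containing it. Let $T_i$ consist of $Z_i^1\cup\dots\cup Z_i^K$ and of the vertices assigned to components of $H_i'$. Apply Lemma~\ref{lem:hyper} to the edges of colour $i$ between $T_i$ and $A$, obtaining $\mathcal H_i$ and $U_i$.

Consider a chosen component $D$, say of $H_i'$. As $|U_i|<K$, some $Z_i^j$ avoids $U_i$. Since $D$ lies in one component of $H_i^j$, the vertices outside $U_i$ that are assigned to $D$ are connected through $Z_i^j$ in $H_i[T_i]-U_i$. So they lie in one component of $\mathcal H_i$. In this way we select at most $r$ components of the hypergraphs $\mathcal H_i$, which miss at most $2rK\eps^{-2}+rK\leq K^2$ vertices of $S$.

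The selected components are disjoint and have at most $|S|\leq|A|/K$ edges in total. So we can greedily choose distinct common neighbours in $A$, in the appropriate colours, for all these edges. This turns the components into disjoint monochromatic pieces.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:one-sided}}

Let $C_4\geq 2$ be as in Lemma~\ref{lem:fraction}, let $K$ be as above, and set $L:=(kr)^{C_4}$. We choose pieces in rounds. At any time let $S'$ be the uncovered part of $S$, and set
\[
\lambda:=\frac{|A|}{2|S'|}\qquad\text{and}\qquad\nu:=\min\{\lambda,|S'|\}.
\]
At least $|A|-|S|\geq\lambda|S'|$ vertices of $A$ are uncovered, and $\lambda\geq L$. We stop once $|S'|\leq L$. Until then, we apply one of our two lemmas to the uncovered vertices. If $\nu>K^2$, we use Lemma~\ref{lem:bounded}. Otherwise we use Lemma~\ref{lem:fraction} with $\eps=\nu^{-1/C_4}\leq 1/(kr)$.

Lemma~\ref{lem:bounded} is used at most once, as it leaves $|S'|\leq K^2$. A round with $\nu=\lambda\leq K^2$ multiplies $\log\lambda$ by at least $1+1/C_4$. A round with $\nu=|S'|\leq K^2$ multiplies $\log|S'|$ by at most $1-1/C_4$. Since $\lambda$ never decreases and $|S'|$ never increases, there are $O(\log\log K)=O(\log(kr))$ rounds. Each of them uses at most $r$ pieces, which proves the lemma.

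\section{Covering almost all vertices}\label{sec:almost}

\subsection{Preliminaries}

Let $X$ and $Y$ be the sides of an $r$-edge-coloured $K_{n,n}$. The next lemma provides our absorbing structure.

\begin{lemma}\label{lem:absorber}
There is a constant $C_5$ such that the following holds for $n\geq(kr)^{C_5}$. There are a monochromatic piece $F$ and sets $X_0\subset X\sm V(F)$ and $Y_0\subset Y\sm V(F)$ with $|X_0|=|Y_0|\geq n/(kr)^{C_5}$, such that for all $X'\subset X_0$ and $Y'\subset Y_0$ with $|X'|=|Y'|\geq|X_0|/2$, some monochromatic piece has vertex set $V(F)\cup X'\cup Y'$.
\end{lemma}

\begin{proof}
By (F2), the most frequent colour contains a graph $G$ of density at least $1/(2r)$ whose non-isolated vertices have degree at least $n/(4r)$. Set $h:=\lfloor n/(8r)\rfloor$. By (F1) and Lemma~\ref{lem:dense}, $G$ contains a piece $F$ of width $f$, where $h/(64r)\leq f\leq h$. Fix a spanning tree of $F$, and decompose $F$ into $k$ perfect matchings. One of these has at most $2f/k\leq 2f/3$ edges in the tree. So $F$ has a matching $M$ with $|M|\geq f/3$ such that $F-M$ is connected.

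For each edge $e=x_ey_e\in M$, with $x_e\in X$, choose a set $X_e$ of $h$ neighbours of $y_e$ in $G$ and a set $Y_e$ of $h$ neighbours of $x_e$ in $G$, both avoiding $V(F)$. Set $\theta:=h^2/(100n^2)$. Call a pair in $X\times Y$ \emph{good} if it lies in $X_e\times Y_e$ for at least $\theta|M|$ edges $e\in M$, and \emph{bad} otherwise. By averaging, some $X_e\times Y_e$ contains at most $\theta n^2=h^2/100$ bad pairs.

Set $s:=10\lfloor\theta|M|/(10k)\rfloor$, so that $s\leq h$ and $s=\Omega(n/(kr^4))$. By (F1), there are $s$-subsets of $X_e$ and $Y_e$ with at most $s^2/100$ bad pairs between them. From each of them delete the $s/10$ vertices that lie in the most bad pairs, and call the resulting sets $X_0$ and $Y_0$. Every vertex of either set has at most $s/10$ bad partners in the other.

Now let $X'$ and $Y'$ be as in the statement. Since $s/10\leq|X'|/2$, Hall's theorem allows us to split $X'\cup Y'$ into good pairs. As $ks\leq\theta|M|$, we can greedily give each of these pairs $(x,y)$ its own $k$ edges $e\in M$ with $(x,y)\in X_e\times Y_e$. Replace each such edge $e$ with $xy_e$ and $x_ey$. The result is a $k$-regular subgraph of $G$ on $V(F)\cup X'\cup Y'$. It is connected because it contains $F-M$ and every new vertex has a neighbour in $V(F)$.
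\end{proof}

\subsection{Proof of Lemma~\ref{lem:key}}

We may assume that $n\geq(kr)^{C_5}$. Set aside $F$, $X_0$ and $Y_0$ as given by Lemma~\ref{lem:absorber}, and let $L:=(kr)^{C_4}$. Write $m$ for the number of remaining vertices on each side. As long as $m>\max\{(kr)^{C_3},|X_0|/(2L)\}$, use Lemma~\ref{lem:dense} to remove a monochromatic piece of width at least $m/(32r)$. Since $|X_0|/(2L)\geq n/(kr)^{O(1)}$, this ends after $O(r\log(kr))$ steps. Let $S_X\subset X$ and $S_Y\subset Y$ be the two $m$-sets that remain.

If $m\leq(kr)^{C_3}$, we cover $V(F)\cup X_0\cup Y_0$ with one piece and are done. Otherwise $|X_0|\geq 2Lm$, and we apply Lemma~\ref{lem:one-sided} to $[S_X,Y_0]$ and to $[S_Y,X_0]$. This gives $O(r\log(kr))$ further pieces, which use between $m-L$ and $m$ vertices from each of $S_X$, $S_Y$, $X_0$ and $Y_0$. Choose sets $X'\subset X_0$ and $Y'\subset Y_0$ of $|X_0|-m$ unused vertices each, and cover $V(F)\cup X'\cup Y'$ with one piece. At most $4L$ vertices stay uncovered, which proves Lemma~\ref{lem:key}.

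\section{Covering all vertices}\label{sec:all}

\subsection{Proof of Theorem~\ref{thm:all}}

Since $p_k(r)\leq b_k(r)+1$, it is enough to prove the upper bounds for $K_{n,n}$. After applying Lemma~\ref{lem:key}, we are left with $m\leq(kr)^{O(1)}$ vertices on each side. As long as $m\geq kr(\log r)/c_1$, Lemma~\ref{lem:sparse} with $\rho=1/r$ lets us remove a monochromatic piece of width at least $m/q$, where
\[
q=O\Bigl(r\log r\,\bigl(1+(3/4)^k\log(kr)\bigr)\Bigr).
\]
This ends after $O(q\log(kr))$ steps, and we take the remaining vertices as single parts. Hence
\begin{equation}\label{eq:upper}
b_k(r)=O\Bigl(kr\log r+r\log r\,\log(kr)\bigl(1+(3/4)^k\log(kr)\bigr)\Bigr).
\end{equation}
If $k\geq\log r$, then $\log(kr)\leq 2k$, and this is $O(kr\log r)$. If $k<\log r$, it is $O(r\log^3r)$.

The lower bound on $p_k(r)$ in (a) follows from the next lemma. So does the one on $b_k(r)$, by passing to a largest balanced complete bipartite subgraph. The use of many geometrically spaced scales goes back to the graphs without regular subgraphs of Pyber, R\"odl and Szemer\'edi~\cite{PRS95}; see also~\cite{CJMM24}. Here we need $r$ such graphs that fit together to form a complete graph.

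\begin{lemma}\label{lem:lower}
For $k\geq\log r$, there is an $r$-edge-coloured complete graph on $\Omega(kr\log r)$ vertices with no monochromatic $k$-regular subgraph.
\end{lemma}

\begin{proof}
Set $c:=2^{-22}$, $\ell:=\lfloor\log r\rfloor$ and $w:=\lfloor ck\ell\rfloor$. If $w=0$, then a properly coloured $K_r$ is large enough. So let $w\geq 1$ and $n:=2^\ell w=\Omega(kr\log r)$. We use the elements of $\{0,1\}^\ell$ as colours, and give each of them as a label to $w$ vertices of $K_n$. For each edge fix one end, its \emph{head}. Independently for each edge, pick a \emph{level} $j\in[\ell]$ uniformly at random. The colour of the edge is the label of its head, with the last $j$ digits replaced by random ones.

Fix a colour $i$ and a set $U$ of $s>k$ vertices. Call a level $j$ \emph{low} if $2^jw\leq s/4$, and \emph{high} otherwise. The head of an edge of colour $i$ and level at most $j$ is one of the $2^jw$ vertices whose label agrees with $i$ in the first $\ell-j$ digits. So the edges of colour $i$ and low level have at most $s/4$ heads. A $k$-regular graph of colour $i$ on $U$ therefore has at most $ks/4$ edges of low level, and thus at least $ks/4$ edges of high level.

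A given edge gets colour $i$ and a high level with probability at most
\[
\frac1\ell\sum_{j\text{ high}}2^{-j}\leq\frac{8w}{\ell s}\leq\frac{8ck}{s}.
\]
So the expected number of such edges inside $U$ is at most $4cks$. By Chernoff's bound, there are $ks/4$ or more of them with probability at most $(16ec)^{ks/4}\leq 2^{-4ks}$. As $\ell\leq k$, we have $en/s\leq ec\ell2^\ell\leq 4^k$, and so there are at most $2^\ell(en/s)^s\leq 2^{3ks}$ choices for $i$ and $U$. Since $\sum_{s>k}2^{-ks}<1$, some outcome has no monochromatic $k$-regular subgraph.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:large}}

Set $g(n):=(r-1)(k-1)+1$ if $kn$ is even, and $g(n):=(r-1)(k-1)+2$ otherwise. By a \emph{part} we mean a monochromatic piece or a single vertex.

Apart from the parity term, the bound $p_k(r,K_n)\geq g(n)$ is from~\cite{SSS13}. Take disjoint sets $S_1,\ldots,S_{r-1}$ of size $k-1$. Give each edge the least colour $i$ for which it meets $S_i$, and colour $r$ if there is no such $i$. For $i<r$, only the vertices of $S_i$ have degree $k$ or more in colour $i$, so there is no piece of this colour. Hence all vertices of the sets $S_i$ are single parts. The other vertices need at least one part. If $kn$ is odd, then their number is odd, and they need at least two.

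For the upper bounds, choose $s$ large in terms of $k$ and $r$, then $m$ large in terms of $s$, and finally $n_0$ large in terms of $m$. Consider an $r$-edge-coloured $K_n$ with $n\geq n_0$.

\begin{claim}\label{cla:finish}
Let $S$ and $W$ be disjoint vertex sets with $|S|\leq s$ and $|W|\geq m$. Suppose that in some colour, say red, each vertex of $W$ has at least $2|W|/3$ neighbours in $W$. Then
\begin{enumerate}[\rm (a)]
\item $S\cup W$ has a partition into at most $g(|S\cup W|)$ parts, and
\item if some $k$ vertices of $S$ are joined to all of $W$ in the same non-red colour, then $(r-2)(k-1)+3$ parts suffice.
\end{enumerate}
\end{claim}

\begin{proof}
By the pigeonhole principle, there are a set $W^*\subset W$ with $|W^*|\geq m/r^s$ and a partition $S=S_1\cup\dots\cup S_r$ such that all edges between $S_i$ and $W^*$ have colour $i$. Consider each non-red colour $i$. If $|S_i|<k$, take the vertices of $S_i$ as single parts. If $|S_i|\geq k$, cover $S_i$ and $|S_i|$ unused vertices of $W^*$ with one piece. This is possible because for $t\geq k$, joining $x_j$ to $y_j,\ldots,y_{j+k-1}$, with indices modulo $t$, gives a spanning piece of $K_{t,t}$. If now both $k$ and the number of uncovered vertices are odd, take one further single vertex.

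Let $U$ be the set of uncovered vertices. Since $m$ is large, all degrees in the red graph on $U$ exceed $s+k$, and all but at most $s$ of them exceed $|U|/2+k$. A graph on $N\geq 3$ vertices with degrees $d_1\leq\dots\leq d_N$ is Hamiltonian if $d_j>j$ for all $j<N/2$ (see~\cite{Chv72}). So we can successively find $\lceil k/2\rceil$ edge-disjoint red Hamilton cycles on $U$. If $k$ is odd, then $|U|$ is even, and we keep only alternate edges of the last cycle. This covers $U$ with one piece.

Let $u$ be the number of non-red colours $i$ with $|S_i|\geq k$. If $u\geq 1$, as is the case in (b), then the number of parts is at most
\[
(r-1-u)(k-1)+u+2\leq(r-2)(k-1)+3\leq(r-1)(k-1)+1.
\]
If $u=0$, it is at most $(r-1)(k-1)+2$. Equality requires that the further vertex was taken after exactly $(r-1)(k-1)$ other single vertices. In that case $k$ is odd, and hence so is $|S\cup W|$.
\end{proof}

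Suppose first that
\begin{equation}\label{eq:config}
\begin{array}{c}
\text{there are a monochromatic clique $W$ of size $m$ and a set $Q$ of $k$}\\
\text{further vertices that are joined to all of $W$ in one other colour.}
\end{array}
\end{equation}
Apply Lemma~\ref{lem:key} to a largest balanced complete bipartite subgraph of $K_n-(W\cup Q)$. Let $S$ be the set of uncovered vertices outside $W$, so that $Q\subset S$ and $|S|\leq s$. By Claim~\ref{cla:finish}(b), we obtain a partition of $K_n$ into at most
\begin{equation}\label{eq:gain}
(r-2)(k-1)+O(r\log(kr))\leq(r-1)(k-1)-\frac k2+O(r\log r)
\end{equation}
parts. Here we used that $\log(kr)=2\log r+\log(k/r)$, and that any constant multiple of $\log x$ is at most $x/2+O(1)$.

Now suppose that~\eqref{eq:config} fails. Let $V_i$ be the set of vertices of degree at least $n/(4r)$ in colour $i$, and call $i$ \emph{heavy} if $|V_i|\geq(4kr)^2$. If $i$ is heavy, then by Lemma~\ref{lem:convex}, some $k$ vertices have at least $(4kr)^{-2k}n$ common neighbours in colour $i$. By Ramsey's theorem, these neighbours contain a monochromatic clique whose size tends to infinity with $n$. As~\eqref{eq:config} fails, this clique has colour $i$.

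Two heavy colours would thus give two large disjoint monochromatic cliques of different colours. Between them there would be a monochromatic $K_{m,m}$, whose colour differs from that of one of the cliques, and so~\eqref{eq:config} would hold. Hence we may assume that no colour other than red is heavy. Let $S$ be the union of the sets $V_i$ over all non-red colours $i$, and let $W$ be its complement. Then $|S|\leq r(4kr)^2\leq s$, and each vertex of $W$ lies in fewer than $n/4$ non-red edges. By Claim~\ref{cla:finish}(a), there is a partition into at most $g(n)$ parts.

So $p_k(r,K_n)$ is at most the maximum of $g(n)$ and the right-hand side of~\eqref{eq:gain}. For a suitable constant $C$, this gives both parts of Theorem~\ref{thm:large}.

\subsection{A remark on small degrees}

We have not determined the order of $p_k(r)$ for $k<\log r$. In most of this range our proof gives a little more than Theorem~\ref{thm:all}(b), since~\eqref{eq:upper} is $O(r\log^2r)$ for $3\log\log r\leq k<\log r$. By Lemma~\ref{lem:key}, which uses only $O(r\log r)$ pieces for such $k$, any improvement towards $O(kr\log r)$ only needs to be proved for complete graphs on $r^{O(1)}$ vertices.

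\begin{thebibliography}{99}

\bibitem{Bol65} B.~Bollob\'as, \emph{On generalized graphs}, Acta Math. Acad. Sci. Hungar. \textbf{16} (1965), 447--452.

\bibitem{CJMM24} D.~Chakraborti, O.~Janzer, A.~Methuku, and R.~Montgomery, \emph{Regular subgraphs at every density}, arXiv:2411.11785.

\bibitem{CDG25} M.~Christoph, N.~Dragani\'c, A.~Gir\~ao, E.~Hurley, L.~Michel, and A.~M\"uyesser, \emph{Cycle-factors of regular graphs via entropy}, arXiv:2507.19417.

\bibitem{Chv72} V.~Chv\'atal, \emph{On Hamilton's ideals}, J. Combin. Theory Ser. B \textbf{12} (1972), 163--168.

\bibitem{DM82} P.~Duchet and H.~Meyniel, \emph{On Hadwiger's number and the stability number}, Ann. Discrete Math. \textbf{13} (1982), 71--73.

\bibitem{EGP91} P.~Erd\H os, A.~Gy\'arf\'as, and L.~Pyber, \emph{Vertex coverings by monochromatic cycles and trees}, J. Combin. Theory Ser. B \textbf{51} (1991), 90--95.

\bibitem{FS11} J.~Fox and B.~Sudakov, \emph{Dependent random choice}, Random Structures Algorithms \textbf{38} (2011), 68--99.

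\bibitem{GJ21} A.~Gir\~ao and O.~Janzer, \emph{Tiling with monochromatic bipartite graphs of bounded maximum degree}, arXiv:2109.09642.

\bibitem{GS16} A.~Grinshpun and G.~N. S\'ark\"ozy, \emph{Monochromatic bounded degree subgraph partitions}, Discrete Math. \textbf{339} (2016), 46--53.

\bibitem{Gya16} A.~Gy\'arf\'as, \emph{Vertex covers by monochromatic pieces -- a survey of results and problems}, Discrete Math. \textbf{339} (2016), 1970--1977.

\bibitem{GRSS06} A.~Gy\'arf\'as, M.~Ruszink\'o, G.~N. S\'ark\"ozy, and E.~Szemer\'edi, \emph{An improved bound for the monochromatic cycle partition number}, J. Combin. Theory Ser. B \textbf{96} (2006), 855--873.

\bibitem{GRSS06b} A.~Gy\'arf\'as, M.~Ruszink\'o, G.~N. S\'ark\"ozy, and E.~Szemer\'edi, \emph{One-sided coverings of colored complete bipartite graphs}, Topics in Discrete Mathematics, Springer, 2006, pp.~133--144.

\bibitem{Hax97} P.~E. Haxell, \emph{Partitioning complete bipartite graphs by monochromatic cycles}, J. Combin. Theory Ser. B \textbf{69} (1997), 210--218.

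\bibitem{LSS17} R.~Lang, O.~Schaudt, and M.~Stein, \emph{Almost partitioning a 3-edge-colored $K_{n,n}$ into five monochromatic cycles}, SIAM J. Discrete Math. \textbf{31} (2017), 1374--1402.

\bibitem{LW26} H.~Li and L.~Wang, \emph{Superlinear lower bounds for monochromatic path partitions}, arXiv:2608.09895.

\bibitem{Luc99} T.~\L uczak, \emph{$R(C_n,C_n,C_n)\leq(4+o(1))n$}, J. Combin. Theory Ser. B \textbf{75} (1999), 174--187.

\bibitem{Pok14} A.~Pokrovskiy, \emph{Partitioning edge-coloured complete graphs into monochromatic cycles and paths}, J. Combin. Theory Ser. B \textbf{106} (2014), 70--97.

\bibitem{PRS95} L.~Pyber, V.~R\"odl, and E.~Szemer\'edi, \emph{Dense graphs without 3-regular subgraphs}, J. Combin. Theory Ser. B \textbf{63} (1995), 41--54.

\bibitem{SS00} G.~N. S\'ark\"ozy and S.~M. Selkow, \emph{Vertex partitions by connected monochromatic $k$-regular graphs}, J. Combin. Theory Ser. B \textbf{78} (2000), 115--122.

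\bibitem{SSS13} G.~N. S\'ark\"ozy, S.~M. Selkow, and F.~Song, \emph{An improved bound for vertex partitions by connected monochromatic $k$-regular graphs}, J. Graph Theory \textbf{73} (2013), 127--145.

\end{thebibliography}

\end{document}
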